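\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RAV}{\mathrm{RAV}}
\newcommand{\TAV}{\mathrm{TAV}}
\newcommand{\Glob}{\mathrm{Glob}}
\newcommand{\Mix}{\mathrm{Mix}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}

\title{\textbf{Tilting the Anchor: Strategyproof Three-Facility Location\\ with Approximation Ratio Below Six}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
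We consider randomized mechanisms without money that place three facilities on
the real line and are strategyproof in expectation. Aziz, Mackenzie, and Suzuki
obtained approximation ratio $8$ for social cost with their Random-Anchor Volume
mechanism. Jia lowered the ratio to $6$ with the Product-Gap mechanism.

We obtain ratio $(44-3\sqrt2)/7<5.68$. The new ingredient is the
\emph{Tilted-Anchor Volume} mechanism, which multiplies the weight of a pair of
reports by $\beta$ when they lie on opposite sides of the anchor. It is
strategyproof in expectation exactly when $\beta\ge1/\sqrt2$. Our mechanism
randomizes between this rule, at the threshold value of $\beta$, and Product-Gap.
The analysis is tight.

The same analysis determines, for every $k\ge3$, the exact ratio of every fixed
mixture of the $k$-facility Random-Anchor Volume and Product-Gap mechanisms. The
best mixture has ratio $2k-1/(2k-2)$ and beats both components, which answers a
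question of Aziz, Mackenzie, and Suzuki.
\end{abstract}

\tableofcontents

\section{Introduction}

A planner must place $k$ facilities on a line to serve $n$ agents. Each agent
uses the nearest facility, and the planner wants the total distance travelled to
be small. Only the agents know their locations, and no payments are allowed. If
truthful reporting is to be a dominant strategy, some efficiency must be given
up. Measuring that loss is the basic problem of approximate mechanism design
without money \cite{PT}.

For one facility nothing is lost, since the median is optimal and strategyproof.
For two facilities, deterministic strategyproof mechanisms lose a factor
$\Omega(n)$, whereas the randomized Proportional Mechanism of Lu, Sun, Wang, and
Zhu loses a factor $4$ \cite{LSWZ}.

A constant ratio for three facilities was found only recently. The Random-Anchor
Volume mechanism $\RAV_k$ of Aziz, Mackenzie, and Suzuki \cite{AMS} opens a
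facility at a uniformly random report, the \emph{anchor}. It completes the anchor
to $k$ reports with probability proportional to the product of their consecutive
gaps. It is a $4(k-1)$-approximation, and it is strategyproof in expectation for
$k\le3$. The same authors considered the version without an anchor, $\Glob_k$.
Jia \cite{Jia}, who calls this rule Product-Gap, proved that its ratio is exactly
$2k$ and that $\Glob_3$ is strategyproof in expectation. To our knowledge, $6$ is
the best ratio previously known for three facilities.

Aziz et al.\ \cite[Sec.~7]{AMS} asked whether a lottery over $\RAV_k$ and
$\Glob_k$ can do better than both, and singled out the case $k=3$. We show that
it can, and we find the best such lottery for every $k\ge3$. For $k=3$ its ratio
is $23/4$. We then go below $23/4$ by changing the anchored mechanism itself.

\subsection{Our contribution}

The \emph{Tilted-Anchor Volume} mechanism $\TAV_\beta$ agrees with $\RAV_3$,
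except that the weight of a triple is multiplied by $\beta$ when the anchor is its
middle point. Let $\Mix_{\beta,\lambda}$ run $\TAV_\beta$ with probability
$\lambda$ and $\Glob_3$ otherwise.

\begin{mainthm}[Three facilities]\label{thm:main}
For $\beta=1/\sqrt2$ and $\lambda=(3\sqrt2-2)/7$, the mechanism
$\Mix_{\beta,\lambda}$ is strategyproof in expectation, and its approximation
ratio for social cost is exactly
\[
  \frac{44-3\sqrt2}{7}=5.679\ldots
\]
No choice of $\beta\ge1/\sqrt2$ and $\lambda\in[0,1]$ gives a smaller ratio.
\end{mainthm}

The value $1/\sqrt2$ is dictated by incentives.

\begin{mainthm}[Exact truthfulness boundary of the tilt]\label{thm:boundary}
Let $\beta>0$. The mechanism $\TAV_\beta$ is strategyproof in expectation if and
only if $\beta\ge1/\sqrt2$.
\end{mainthm}

Without the tilt, our welfare analysis works for any number of facilities.

\begin{mainthm}[All mixtures of $\RAV_k$ and $\Glob_k$]\label{thm:general}
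Let $k\ge3$ and $\lambda\in[0,1]$. The mechanism that runs $\RAV_k$ with
probability $\lambda$ and $\Glob_k$ otherwise has approximation ratio exactly
\[
  \max\{\,2k-\lambda,\ 2k-1+(2k-3)\lambda\,\}.
\]
The minimum is $2k-\frac1{2k-2}$, attained at $\lambda=\frac1{2k-2}$.
\end{mainthm}

The case $\lambda=1$ shows that the bound $4(k-1)$ of \cite{AMS} is tight. For
$k\ge4$ both components are manipulable \cite{AMS,Jia}, and
Theorem~\ref{thm:general} is then only a statement about welfare under truthful
reports.

\subsection{Related work}

The idea of mixing an anchored rule with an unanchored one comes from the
two-facility problem. Ma and Peng \cite{MP} mixed the Proportional Mechanism,
which is $\RAV_2$, with their Global Pair mechanism, which is $\Glob_2$. They
obtained ratio $11/3$ in Ptolemaic metric spaces, by showing that a dispersion
parameter moves the two guarantees in opposite directions. Jia \cite{Jia} found
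the mixture independently and showed that its best ratio on the line is
$(74+4\sqrt3)/23$. The evenness parameter of Section~\ref{sec:approx} plays the
part of Ma and Peng's dispersion.

From Aziz et al.\ \cite{AMS} we take the reduction of truthfulness to an
inequality on triples, two inequalities for the untilted weight, and the grouping
of outcomes into sets of $k+1$ agents. Our manipulation for $\beta<1/\sqrt2$
adapts their four-facility example. From Jia we take the strategyproofness of
$\Glob_3$. What is new is the tilt and its truthfulness threshold, together with
an agent-by-agent comparison of the anchored and unanchored rules. That
comparison rests on exchange bounds for the anchored normalizing constant.

Earlier work on more than two facilities includes the Equal Cost mechanism, whose
social-cost ratio is at most $n$ \cite{FTconcave}, and a $4k$-approximation in the
winner-imposing model, which changes the agents' costs \cite{FTimposing}.

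\paragraph{Road map.}
Sections~\ref{sec:prelim} and~\ref{sec:mechanism} give the model and the
mechanisms. Section~\ref{sec:sp} proves strategyproofness.
Section~\ref{sec:approx} proves Theorems~\ref{thm:main} and~\ref{thm:general}.
Section~\ref{sec:boundary} completes the proof of Theorem~\ref{thm:boundary}.

\section{Preliminaries}\label{sec:prelim}

The agents $N=\{1,\dots,n\}$ have locations $\mathbf x=(x_1,\dots,x_n)\in\R^n$.
For a nonempty finite set $F\subseteq\R$ of facilities, put
$d(x,F)=\min_{f\in F}|x-f|$. The social cost of $F$ is $\sum_i d(x_i,F)$, and
$\OPT_k$ is its minimum over sets of at most $k$ facilities. A randomized
mechanism $M$ maps a profile to a random set of at most $k$ facilities. We write
$\SC(M)$ for its expected social cost on the profile under discussion. Its
\emph{approximation ratio} is the least $\alpha$ such that
$\SC(M)\le\alpha\OPT_k$ for all $n$ and all profiles.

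\begin{definition}
A mechanism $M$ is \emph{strategyproof in expectation} if
\[
 \E\bigl[d(t,M(t,\mathbf x_{-i}))\bigr]\le\E\bigl[d(t,M(r,\mathbf x_{-i}))\bigr]
\]
for all agents $i$, all $t,r\in\R$, and all reports $\mathbf x_{-i}$ of the other
agents.
\end{definition}

This property is preserved by lotteries over mechanisms whose probabilities do
not depend on the reports.

\section{The Tilted-Anchor Volume mechanism}\label{sec:mechanism}

For a set $S$ of agents with sorted reports $z_0\le\dots\le z_m$, let
\[
  \Delta(S)=\prod_{j=1}^m(z_j-z_{j-1}).
\]
If fewer than $k$ distinct locations are reported, each mechanism below opens a
facility at every reported location. Otherwise it selects a $k$-set
$S\subseteq N$ and opens facilities at the reports of its members.

\begin{itemize}
\item $\Glob_k$ selects $S$ with probability proportional to $\Delta(S)$.
\item $\RAV_k$ draws an anchor $a$ uniformly from $N$. It then selects $S\ni a$
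with probability proportional to $\Delta(S)$.
\item $\TAV_\beta$, defined for $k=3$ and $\beta>0$, draws an anchor $a$ uniformly
from $N$. It then selects $S\ni a$ with probability proportional to
\[
 \Delta_a(S)=\begin{cases}
 \beta\,\Delta(S)&\text{if $x_a$ lies strictly between the other two reports,}\\
 \Delta(S)&\text{otherwise.}\end{cases}
\]
\end{itemize}
Thus $\TAV_1=\RAV_3$. When exactly $k$ distinct locations are reported, each
mechanism opens all of them.

\begin{example}
Let $\mathbf x=(-1,0,2,4)$, with the anchor at $0$. The pairs $\{-1,2\}$,
$\{-1,4\}$, and $\{2,4\}$ have weights $2\beta$, $4\beta$, and $4$. Lowering
$\beta$ from $1$ to $1/\sqrt2$ lowers the probability of spending a facility on
the agent at $-1$ from $0.6$ to about $0.515$.
\end{example}

We use the following result.

\begin{theorem}[Jia {\cite[Sec.~4]{Jia}}]\label{thm:jia}
The mechanism $\Glob_3$ is strategyproof in expectation.
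\end{theorem}

\section{Strategyproofness of \texorpdfstring{$\TAV_\beta$}{TAV}}\label{sec:sp}

\begin{theorem}\label{thm:sp}
If $\beta\ge1/\sqrt2$, then $\TAV_\beta$ is strategyproof in expectation.
\end{theorem}

\subsection{Reduction to triples}

This reduction follows \cite[Sec.~4]{AMS}. Fix an agent with true location $t$ and
alternative report $r$. The identity of the anchor does not depend on the reports,
so we condition on it. The agent's truthful cost is zero if she is the anchor, if
the anchor reports $t$, or if the truthful profile has at most three distinct
locations. We exclude these cases. After a translation and a reflection, the
anchor is at $0$ and $t>0$. Both profiles have at least three distinct locations.

Let $\Delta_0(x,y)$ be the product of the two consecutive gaps among $0,x,y$.
Note that $\Delta_0(x,y)\le|xy|$, with equality when $xy<0$. The mechanism gives a
pair of reports $x,y$ the weight
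\[
 K(x,y)=\begin{cases}\beta\,\Delta_0(x,y)&\text{if }xy<0,\\
 \Delta_0(x,y)&\text{otherwise.}\end{cases}
\]
Put $c(x)=\min\{t,|t-x|\}$, so that this pair costs the agent
$\min\{c(x),c(y)\}$. Let $y_1,\dots,y_{n-2}$ be the remaining reports, and define
\begin{align*}
 W&=\sum_{j<l}K(y_j,y_l),& A&=\sum_{j<l}K(y_j,y_l)\min\{c(y_j),c(y_l)\},\\
 U(z)&=\sum_iK(z,y_i),& B&=\sum_iK(r,y_i)\min\{c(r),c(y_i)\}.
\end{align*}
The truthful cost is $A/(W+U(t))$, and the cost of reporting $r$ is
$(A+B)/(W+U(r))$. Hence the misreport is unprofitable exactly when
\begin{equation}\label{eq:numerator}
 B\bigl(W+U(t)\bigr)-A\bigl(U(r)-U(t)\bigr)\ge0.
\end{equation}
Define
\begin{align*}
 \varphi(x;y,z)&=K(y,z)\Bigl[K(r,x)\min\{c(r),c(x)\}
 -\bigl(K(r,x)-K(t,x)\bigr)\min\{c(y),c(z)\}\Bigr],\\
 \Phi_\beta(x,y,z)&=\varphi(x;y,z)+\varphi(y;z,x)+\varphi(z;x,y).
\end{align*}
Since $K$ is symmetric and $K(y,y)=0$, the left side of \eqref{eq:numerator}
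equals
\[
 B\,U(t)+\sum_i\sum_{j<l}\varphi(y_i;y_j,y_l)
 =B\,U(t)+\frac16\sum_{i,j,l}\Phi_\beta(y_i,y_j,y_l).
\]
The last sum is over all ordered triples, with repetitions allowed. So
Theorem~\ref{thm:sp} follows from the next lemma.

\begin{lemma}[Tilted compensation]\label{lem:tilted}
If $\beta\ge1/\sqrt2$, then $\Phi_\beta(y_1,y_2,y_3)\ge0$ for all $t>0$ and all
$r,y_1,y_2,y_3\in\R$.
\end{lemma}

We use two facts about the untilted weight.

\begin{lemma}[Aziz et al.\ {\cite[Lemmas 4.3 and 4.4(ii)]{AMS}}]\label{lem:ams}
For all $t>0$ and $r,y_1,y_2,y_3\in\R$,
\begin{itemize}
\item[\textup{(a)}] $\Phi_1(y_1,y_2,y_3)\ge0$;
\item[\textup{(b)}] $\Delta_0(r,y_1)\Delta_0(y_2,y_3)\le
\Delta_0(r,y_2)\Delta_0(y_1,y_3)+\Delta_0(r,y_3)\Delta_0(y_1,y_2)$.
\end{itemize}
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:tilted}}

If some $y_i$ is $0$, every term vanishes. Assume that none is.

\paragraph{Case 1: $r\le0$ or $r\ge2t$.}
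Here $c(r)=t$. Write $c_i=c(y_i)$, label the points so that $c_1\le c_2\le c_3$,
and put $P_i=K(r,y_i)K(y_j,y_l)$ for $\{i,j,l\}=\{1,2,3\}$. Dropping the
nonnegative terms that contain $K(t,\cdot)$ gives
\[
 \Phi_\beta\ge(c_1-c_2)P_1+(c_2-c_1)P_2+(c_3-c_1)P_3
 \ge(c_2-c_1)(P_2+P_3-P_1).
\]
It remains to show that $P_1\le P_2+P_3$. This is trivial if $r=0$. If the points
$r,y_1,y_2,y_3$ all have the same sign, it is Lemma~\ref{lem:ams}(b). If their
signs split three against one, it is that inequality multiplied by $\beta$. If
they split two against two, divide by $|ry_1y_2y_3|$. Two of the products become
$\beta^2$, and the third lies in $[0,1]$. Since $2\beta^2\ge1$, each of the three
is at most the sum of the other two.

\paragraph{Case 2: $0<r<2t$.}
If no $y_i$ is negative, then $\Phi_\beta=\Phi_1$. If one or three are negative,
every product of two weights in $\Phi_\beta$ has exactly one tilted factor, so
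$\Phi_\beta=\beta\Phi_1$. Lemma~\ref{lem:ams}(a) settles these cases.

Suppose then that $y:=y_1>0$ and $y_2,y_3<0$. Write $r=t+\epsilon\delta$ with
$\epsilon=\pm1$ and $0\le\delta<t$. Put
\[
 c=c(y),\qquad m=\min\{\delta,c\},\qquad
 g(x)=\Delta_0(x,y)=\min\{x,y\}\,|x-y|\quad(x\ge0).
\]
Since $c(r)=\delta$ and $c(y_2)=c(y_3)=t$, we have
\[
 \Phi_\beta=\Delta_0(y_2,y_3)\,X+2\beta^2y_2y_3\,Y,
 \qquad X=t\,g(t)-(t-m)g(r),\qquad Y=y\delta(r-\epsilon c).
\]
Here $Y\ge0$, because $r\ge t\ge c$ when $\epsilon=1$. Also
$0\le\Delta_0(y_2,y_3)\le y_2y_3\le2\beta^2y_2y_3$. Therefore
$\Phi_\beta\ge\Delta_0(y_2,y_3)(X+Y)$, and it suffices to prove $X+Y\ge0$.

\begin{itemize}
\item[(i)] Suppose that $\epsilon=-1$ and $\delta>c$. Then $m=c=|t-y|$ and
$r<t-c\le y$, so $g(r)=r(y-r)\le r(\delta+c)$. Hence
\[
 X+Y\ge t\min\{t,y\}\,c-yr(\delta+c)+y\delta r
 =c\,\bigl(t\min\{t,y\}-yr\bigr).
\]
If $y\le t$, this is nonnegative because $r\le t$. If $y=t+c$, it is nonnegative
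because $yr\le(t+c)(t-c)\le t^2$.

\item[(ii)] Suppose that $\epsilon=1$, $\delta<c$, and $y>t$. Then $m=\delta$ and
$t\le r<y$. So $(t-m)g(r)=(t^2-\delta^2)(y-r)\le t^2(y-t)=t\,g(t)$, and $X\ge0$.

\item[(iii)] In the other cases we use $g(r)\le g(t)+y\delta$, which holds because
$g$ is $y$-Lipschitz on $[0,\infty)$. It gives
\[
 X+Y\ge m\,g(t)+y\delta\bigl(m-\epsilon(c-\delta)\bigr).
\]
This is nonnegative if $\epsilon(c-\delta)\le0$. The only case left is
$\epsilon=1$, $\delta<c$, and $y\le t$. There $m=\delta$ and $g(t)=yc$, so the
right side equals $2y\delta^2$.
\end{itemize}
This proves Lemma~\ref{lem:tilted} and Theorem~\ref{thm:sp}.\qed

\section{Social cost approximation}\label{sec:approx}

We charge the cost of each mechanism to the agents' costs in an optimal solution.
Under $\Glob_k$, an agent is charged heavily only if she typically extends the
selected set to an almost evenly spaced sequence. Under the anchored rule, she is
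charged heavily only if the sets containing her have small total weight, which
makes her a poor anchor. The two events conflict, because an agent who extends a
set evenly can replace any of its members with little loss of weight.

We treat two settings together. In the first, $k=3$ and
$\beta\in[1/\sqrt2,1]$, and the anchored rule is $\TAV_\beta$. In the second,
$k\ge3$ is arbitrary, $\beta=1$ and $\Delta_a=\Delta$, and the anchored rule is
$\RAV_k$.

\subsection{Grouping outcomes and charging agents}

We may assume that there are at least $k+1$ distinct locations, since otherwise
all costs are zero. Fix an optimal solution and assign each agent to a nearest
facility, breaking ties to the left. This gives contiguous clusters
$N_1,\dots,N_k$, numbered from left to right, and co-located agents lie in the same
cluster. No cluster is empty, as a spare facility could be used to lower the cost.
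Let $n_c=|N_c|$, and let $e_i$ be the cost of agent $i$, so that
$\OPT_k=\sum_ie_i$. Put
\[
 Z=\sum_{|S|=k}\Delta(S),\qquad D_a=\sum_{|S|=k,\ S\ni a}\Delta_a(S),\qquad
 \pi_a=\frac{nD_a}{Z}.
\]
From now on, $\E$ and $\Pr$ refer to a $k$-set $S$ drawn with probability
$\Delta(S)/Z$. We abbreviate $S\cup\{i\}$ to $S+i$ and $S\setminus\{b\}$ to $S-b$.

As in \cite[Sec.~5]{AMS}, we group a selected set $S$ and an unselected agent $j$
according to the set $Q=S+j$. If $Q$ has a repeated location, then either $S$ has
weight zero or $j$ has cost zero. So only sets $Q$ with distinct locations
$z_0<\dots<z_k$ matter. For such a set define
\[
 g_j=z_j-z_{j-1},\qquad w_j=\frac1{g_j}+\frac1{g_{j+1}},\qquad
 \rho_j=\frac{\min\{g_j,g_{j+1}\}}{\max\{g_j,g_{j+1}\}},
\]
with $g_0=g_{k+1}=\infty$, so that $\rho_0=\rho_k=0$. We also index $w$ and $\rho$
by the agents of $Q$. Leaving out $j$ gives $\Delta(Q-j)=w_j\Delta(Q)$, and $w_j$
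times the resulting cost of $j$ is $1+\rho_j$. Let $C_a$ be the expected social
cost of the anchored rule given anchor $a$. Then
\begin{equation}\label{eq:grouped}
 Z\cdot\SC(\Glob_k)=\sum_Q\Delta(Q)L(Q),\qquad
 D_aC_a=\sum_{Q\ni a}\Delta(Q)L_a(Q),
\end{equation}
where
\[
 L(Q)=k+1+\sum_{j=1}^{k-1}\rho_j\le2k,\qquad
 L_a(Q)=\sum_{j\in Q-a}\frac{\Delta_a(Q-j)}{\Delta(Q-j)}\,(1+\rho_j).
\]
For $\beta=1$ we have $L_a=L-1-\rho_a$. For $k=3$ we have
\begin{equation}\label{eq:La}
 L_a(Q)=\begin{cases}
 3+\rho_1+\rho_2&\text{if $a$ is an endpoint of $Q$,}\\
 1+\beta(2+\rho_{a'})&\text{if $a$ and $a'$ are the two interior points of $Q$.}
 \end{cases}
\end{equation}

A $k$-set is a \emph{transversal} if it has one member $b_c$ in each cluster
$N_c$. Relative to an agent $i$, we sort the $k$-sets $S$ into three types and
define a coefficient $\kappa_i(S)$. For the first two types, $S$ is a transversal
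and $S+i$ has $k+1$ distinct locations.
\begin{itemize}
\item $S$ is \emph{outer} if $i$ is an endpoint of $S+i$. This forces
$i\in N_1\cup N_k$. Put $\kappa_i(S)=1$.
\item $S$ is \emph{inner} if $i$ is an interior point of $S+i$. One neighbor of $i$
lies in her own cluster. Let $g$ be the gap to that neighbor and $g'$ the other
gap at $i$. Put
\begin{equation}\label{eq:kappa}
 \kappa_i(S)=\frac{g'}{g+g'}\le\frac1{1+\rho_i}.
\end{equation}
\item Every other $S$ is \emph{irregular}. Put $\kappa_i(S)=1/2$ if $S+i$ has
$k+1$ distinct locations. Otherwise put $\kappa_i(S)=0$, and read every product
containing $\kappa_i(S)$ as zero.
\end{itemize}

\begin{lemma}[Charging one group]\label{lem:charge}
Every $(k+1)$-set $Q$ with distinct locations satisfies
\[
 \Delta(Q)\le\sum_{i\in Q}e_i\,\kappa_i(Q-i)\,\Delta(Q-i).
\]
\end{lemma}

\begin{proof}
We must show that $\sum_{i\in Q}e_i\kappa_i(Q-i)w_i\ge1$. Call a gap $g$ of $Q$
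internal if its endpoints $i,j$ lie in the same cluster. For such a gap,
$(e_i+e_j)/g\ge1$ by the triangle inequality.

If $Q$ meets every cluster, it has exactly one internal gap $g$. Removing either
endpoint $i$ of this gap leaves a transversal, and $\kappa_i(Q-i)w_i=1/g$. These
two terms already sum to at least $1$.

If $Q$ misses a cluster, it has at least two internal gaps, and all coefficients
are $1/2$. The sum $\sum_ie_iw_i$ equals the sum of $(e_i+e_j)/g$ over all gaps, so
it is at least $2$.
\end{proof}

Substitute Lemma~\ref{lem:charge} into \eqref{eq:grouped} and collect the
coefficient of each $e_i$. For the anchored rule, separate the anchors $a\ne i$
from the anchor $a=i$, and average over $a$. This gives
\begin{equation}\label{eq:charges}
 \SC(\Glob_k)\le\sum_ie_i\gamma_i,\qquad
 \frac1n\sum_aC_a\le\sum_ie_i\Bigl(\mu_i+\frac{\E[\ell_i(S)]}{\pi_i}\Bigr),
\end{equation}
where
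\begin{align*}
 \gamma_i&=\E\bigl[\kappa_i(S)L(S+i)\bigr],&
 \ell_i(S)&=\kappa_i(S)L_i(S+i),\\
 \mu_i&=\frac1n\sum_{a\ne i}\mu_{ia},&
 \mu_{ia}&=\max_{S\ni a,\ \Delta(S)>0}
 \kappa_i(S)L_a(S+i)\frac{\Delta(S)}{\Delta_a(S)}.
\end{align*}

\subsection{Exchange bounds}

We need lower bounds on $\pi_i$. For a $k$-set $S$ with $\Delta(S)>0$, define
\[
 H_i(S)=\frac1{\Delta(S)}\sum_{b\in S}\Delta_i(S-b+i)\quad\text{if }i\notin S,
 \qquad H_i(S)=\frac{\Delta_i(S)}{\Delta(S)}\quad\text{if }i\in S.
\]

\begin{lemma}\label{lem:exchange}
We have $H_i(S)\ge\beta$ for all such $S$, and $\pi_i\ge\E[H_i(S)]\ge\beta$.
\end{lemma}

\begin{proof}
Since $\Delta_i\ge\beta\Delta$, the first claim follows once we show that
$\sum_b\Delta(S-b+i)\ge\Delta(S)$ for $i\notin S$. If $x_i$ is outside the span of
$S$, replace the nearest endpoint by $i$; no gap shrinks. Otherwise $x_i$ divides
a gap of $S$ in proportions $\theta$ and $1-\theta$. Replacing one or the other
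endpoint of that gap by $i$ gives weights at least $(1-\theta)\Delta(S)$ and
$\theta\Delta(S)$.

Each $k$-set containing $i$ equals $S-b+i$ for exactly $n-k$ pairs $(S,b)$ with
$i\notin S$. Hence $Z\,\E[H_i(S)]\le(n-k+1)D_i\le nD_i$.
\end{proof}

For an outer set $S$, define the \emph{evenness} of $S+i$ by
\[
 \tau_i(S)=\max\Bigl\{0,\ 1-\sum_{j=1}^{k-1}(1-\rho_j)\Bigr\}\in[0,1].
\]
Then $L(S+i)\le2k-1+\tau_i(S)$. For inner and irregular sets put $\tau_i(S)=0$.

\begin{lemma}[Exchanges in a transversal]\label{lem:transversal}
Let $i\in N_1$, and write $\tau=\tau_i(S)$ and $\kappa=\kappa_i(S)$.
\begin{itemize}
\item[\textup{(a)}] If $S$ is outer, then $\Delta_i(S-b_1+i)\ge(1+\tau)\Delta(S)$,
and $\Delta_i(S-b_c+i)\ge2\tau\Delta(S)$ for $2\le c\le k-1$.
\item[\textup{(b)}] If $S$ is inner, then $\Delta_i(S-b_1+i)=\kappa\Delta(S)$ and
$\Delta_i(S-b_2+i)\ge\beta(1-\kappa)\Delta(S)$.
\end{itemize}
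\end{lemma}

\begin{proof}
In (a), agent $i$ is leftmost in every set considered, so no weight is tilted.
Thus
\[
 \frac{\Delta_i(S-b_c+i)}{\Delta(S)}=\frac{w_c}{w_0}
 =\frac{g_1}{g_c}+\frac{g_1}{g_{c+1}}.
\]
For $1\le j\le k$ we have $g_1/g_j\ge\rho_1\cdots\rho_{k-1}\ge\tau$, which proves
(a). In (b), agent $i$ divides the gap from $b_1$ to $b_2$ in proportions
$1-\kappa$ and $\kappa$. Replacing $b_1$ multiplies this gap by $\kappa$ and makes
$i$ leftmost. Replacing $b_2$ multiplies it by $1-\kappa$ and enlarges the next
gap.
\end{proof}

\subsection{Three facilities with a tilted anchor}

\begin{proposition}\label{prop:three}
For $\beta\in[1/\sqrt2,1]$, every profile satisfies
\[
 \SC(\TAV_\beta)+3\beta\,\SC(\Glob_3)\le(5+18\beta)\OPT_3.
\]
\end{proposition}

\begin{proof}
Fix an agent $i$ and drop the subscript $i$ from $\kappa,\tau,\ell,\mu,\pi$. Put
$\sigma(S)=6-\kappa(S)L(S+i)$, so that $\gamma_i=6-\E[\sigma]$. By
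\eqref{eq:charges}, it suffices to prove
\begin{equation}\label{eq:goal}
 \E[\ell]\le\pi(5-\mu)+3\beta\,\pi\,\E[\sigma].
\end{equation}
The definitions, \eqref{eq:La}, and \eqref{eq:kappa} give the following bounds.
\begin{equation}\label{eq:table}
\begin{array}{l|c|c}
 \text{type of }S&\ell\text{ is at most}&\sigma\text{ is at least}\\ \hline
 \text{outer}&4+\tau&1-\tau\\
 \text{inner}&(1+3\beta)\kappa&1+4(1-\kappa)\\
 \text{irregular}&5/2&3
\end{array}
\end{equation}
For the last entry of the inner row, we used
$\kappa L\le4\kappa+\kappa(1+\rho_i)\le4\kappa+1$.

An irregular set contributes at most $5/2$ to the maximum that defines
$\mu_{ia}$. Indeed, by \eqref{eq:La}, the quantity $L_a\Delta(S)/\Delta_a(S)$ is at
most $5$ if $a$ is an endpoint of $S+i$, and at most $3+1/\beta<5$ otherwise. Every
bound on $\mu_{ia}$ below exceeds $5/2$, so we need only check it for outer and
inner sets.

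\paragraph{Case 1: $i\in N_2$.}
No set is outer. We have $\mu_{ia}\le5$ for every $a$. If $a\in N_2$ and $S\ni a$
is inner, then $a$ and $i$ are the interior points of $S+i$, and
\[
 \kappa L_a\frac{\Delta(S)}{\Delta_a(S)}
 \le\frac{1/\beta+2+\rho_i}{1+\rho_i}\le2+\frac1\beta.
\]
Therefore $n(5-\mu)\ge(3-1/\beta)n_2$.

Let $S$ be inner, with middle member $b$. Up to reflection, the order in $S+i$ is
$b_1,b,i,b_3$. Then $\kappa=g_3/(g_2+g_3)$ and $\Delta(S)=g_1(g_2+g_3)$, so
\[
 \Delta_i(S-b+i)=\beta(g_1+g_2)g_3\ge\beta\kappa(1+\rho_b)\Delta(S).
\]
Each set $S-b+i$ arises from at most $n_2$ sets $S$. Since
$\pi(5-\mu)=D_i\cdot n(5-\mu)/Z$, we get
\[
 \pi(5-\mu)\ge(3\beta-1)\,\E\bigl[\kappa(1+\rho_b)\mathbf 1_{\rm inner}\bigr].
\]
Lemma~\ref{lem:exchange} gives $3\beta\pi\ge3\beta^2\ge3/2$. For inner sets,
\eqref{eq:La} gives
\[
 \ell-(3\beta-1)\kappa(1+\rho_b)=\kappa\bigl(2-\beta-(2\beta-1)\rho_b\bigr)
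 \le\tfrac32\le\tfrac32\sigma.
\]
For irregular sets, $\ell\le\frac52\le\frac32\sigma$. Taking expectations proves
\eqref{eq:goal}.

\paragraph{Case 2: $i\in N_1$.}
This also covers $i\in N_3$, by reflection. Let $n^+$ be the number of agents of
$N_1$ strictly to the right of $i$, and let $n^-=n_1-n^+$. By \eqref{eq:La} and
\eqref{eq:kappa},
\[
 \mu_{ia}\le\begin{cases}
 4&a\in N_1,\ x_a\le x_i,\\
 1+3\beta&a\in N_1,\ x_a>x_i,\\
 3+1/\beta&a\in N_2,\\
 5&a\in N_3.\end{cases}
\]
In the first line, $a$ is an endpoint of $S+i$ and $i$ is interior, so
$\kappa L_a\le(4+\rho_i)/(1+\rho_i)$. In the second, $a$ is interior in $S+i$ but is
an endpoint of $S$. Summing over $a$ yields
\begin{equation}\label{eq:budget}
 n(5-\mu)\ge n^-+(4-3\beta)n^++(2-1/\beta)n_2\ge n^-+(4-3\beta)n^++\tfrac12n_2.
\end{equation}

\emph{The first term of \eqref{eq:goal}.}
Let $T$ be the total weight of the transversals containing $i$. Let $T'$ be the
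total weight of the sets $\{i,b_1,b_3\}$ with $b_1\in N_1$, $x_{b_1}>x_i$, and
$b_3\in N_3$. Agent $i$ is leftmost in all these sets, so $D_i\ge T+T'$. Write
$\bar\tau=\E[\tau]$. Summing Lemma~\ref{lem:transversal} over $S$ gives
\[
 n^-T\ge Z\,\E[\kappa\mathbf 1_{\rm inner}],\qquad
 n^+T\ge Z\bigl(\Pr[\text{outer}]+\bar\tau\bigr)\ge2Z\bar\tau,\qquad
 n_2T'\ge2Z\bar\tau.
\]
By the inequality of arithmetic and geometric means,
\[
 n^+T'+\tfrac12n_2T\ge\sqrt{2\,(n^+T)(n_2T')}\ge2Z\bar\tau.
\]
Multiply \eqref{eq:budget} by $(T+T')/Z$ and use these four bounds, together with
$4-3\beta\ge1$. The result is
\begin{equation}\label{eq:first}
 \pi(5-\mu)\ge\E[\kappa\mathbf 1_{\rm inner}]+(4-3\beta)\Pr[\text{outer}]+4\bar\tau.
\end{equation}

\emph{The second term of \eqref{eq:goal}.}
Let $\zeta(S)$ be $0$ for outer sets, $1-\kappa$ for inner sets, and $1$ for
irregular sets. Write $\bar\zeta=\E[\zeta]$. Lemmas~\ref{lem:exchange}
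and~\ref{lem:transversal} give $H_i(S)\ge1-(1-\beta)\zeta(S)$, and hence
$\pi\ge1-\bar\zeta/3$. By \eqref{eq:table}, $\sigma\ge1-\tau+2\zeta$. Since
$1-\bar\tau+2\bar\zeta\le3$,
\begin{equation}\label{eq:second}
 \pi\,\E[\sigma]\ge(1-\bar\zeta/3)(1-\bar\tau+2\bar\zeta)\ge1-\bar\tau+\bar\zeta.
\end{equation}

By \eqref{eq:first} and \eqref{eq:second}, the right side of \eqref{eq:goal} is at
least the expectation of the function
\[
 \begin{cases}
 4+(4-3\beta)\tau&\text{on outer sets,}\\
 \kappa+3\beta(2-\kappa)&\text{on inner sets,}\\
 6\beta&\text{on irregular sets.}
 \end{cases}
\]
By \eqref{eq:table}, this function is at least $\ell$ on every set. This proves
\eqref{eq:goal}.
\end{proof}

\subsection{Any number of facilities}

\begin{proposition}\label{prop:general}
Let $k\ge3$. For every profile there is a number $h\in[0,1]$ such that
\[
 \SC(\Glob_k)\le(2k-1+h)\OPT_k,\qquad
 \SC(\RAV_k)\le\bigl(4k-4-(2k-3)h\bigr)\OPT_k.
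\]
\end{proposition}

\begin{proof}
Here $\beta=1$. We take $h=\sum_ie_i\E[\tau_i]/\OPT_k$. Fix $i$ and write
$\bar\tau=\E[\tau_i]$. By \eqref{eq:charges}, it suffices to show that
\begin{equation}\label{eq:goalk}
 \gamma_i\le2k-1+\bar\tau,\qquad
 \mu_i+\frac{\E[\ell_i]}{\pi_i}\le2k-1+(2k-3)(1-\bar\tau).
\end{equation}
By reflection, assume that $i\notin N_k$. Put $s=1-n_k/n$ if $i\in N_1$, and $s=1$
otherwise.

Every interior point $j$ of $S+i$ satisfies $L\le2k-1+\rho_j$. With
\eqref{eq:kappa}, this gives the following bounds.
\[
\begin{array}{l|c|c}
 \text{type of }S&\kappa_iL\text{ is at most}&\kappa_i(L-1)\text{ is at most}\\ \hline
 \text{outer}&2k-1+\tau_i&2k-2+\tau_i\\
 \text{inner}&2k-1&2k-2\\
 \text{irregular}&k&k-\frac12\le2k-3
\end{array}
\]
The middle column proves the bound on $\gamma_i$. Recall that
$L_a=L-1-\rho_a$, which is at most $2k-2$ when $a$ is interior. So $\kappa_iL_a$ can
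exceed $2k-2$ for $a\ne i$ only if $S$ is outer and $a$ is the opposite endpoint.
In that case $i\in N_1$ and $a\in N_k$, and the excess is at most $1$. With
$p=\Pr[\text{outer or inner}]$, we obtain
\begin{equation}\label{eq:muell}
 \mu_i\le2k-1-s,\qquad \E[\ell_i]\le2k-3+p+\bar\tau.
\end{equation}

We claim that
\begin{equation}\label{eq:spi}
 s\pi_i\ge p+(2k-2)\bar\tau.
\end{equation}
If $i\notin N_1$, then $s=1$ and $\bar\tau=0$, and Lemma~\ref{lem:exchange} gives
the claim. Let $i\in N_1$. The set $S-b_c+i$ determines $c$, and it arises from at
most $n_c$ transversals $S$. Hence
\[
 D_i\ge\sum_{S\text{ outer or inner}}\ \sum_{c=1}^{k-1}\frac{\Delta(S-b_c+i)}{n_c}.
\]
Since $n_1+\dots+n_{k-1}=sn$, we have $1/n_c\ge1/(sn)$ for $c<k$, and
$\sum_{c<k}1/n_c\ge(k-1)^2/(sn)$. For inner $S$, Lemma~\ref{lem:transversal}(b)
shows that the sum over $c$ is at least $\Delta(S)/(sn)$. For outer $S$,
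Lemma~\ref{lem:transversal}(a) shows that it is at least
\[
 \Delta(S)\Bigl(\frac{1-\tau_i}{n_1}+2\tau_i\sum_{c<k}\frac1{n_c}\Bigr)
 \ge\Delta(S)\,\frac{1+(2k-2)\tau_i}{sn},
\]
because $2(k-1)^2\ge2k-1$ for $k\ge3$. Summing over $S$ proves \eqref{eq:spi}.

Finally, \eqref{eq:spi}, the bound $\pi_i\ge1$, and \eqref{eq:muell} give
\[
 \pi_i\bigl(s+(2k-3)(1-\bar\tau)\bigr)\ge2k-3+p+\bar\tau\ge\E[\ell_i].
\]
Dividing by $\pi_i$ and adding the bound on $\mu_i$ proves \eqref{eq:goalk}.
\end{proof}

\subsection{Tightness}

\begin{lemma}\label{lem:tight}
Let $k\ge3$ and $\beta>0$. There are two sequences of profiles along which the
lower limits of the ratios of social cost to optimum are at least the following.
\[
\begin{array}{l|c|c|c}
 &\Glob_k&\RAV_k&\TAV_\beta\ (k=3)\\ \hline
 \textup{first sequence}&2k&2k-1&5\\
 \textup{second sequence}&2k-1&4k-4&5+3\beta
\end{array}
\]
\end{lemma}

\begin{proof}
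Each profile has $k+1$ distinct locations, so every outcome omits exactly one of
them.

For the first sequence, place one agent at $0$, $m$ agents at each of
$1,\dots,k-1$, and $m^2$ agents at $k$. Then $\OPT_k\le1$. Under $\Glob_k$, the
outcomes that omit $0$, a given interior location, or $k$ have total weights in
the proportion $1:2/m:1/m^2$. Their costs are $1$, $m$, and $m^2$. So the expected
cost tends to $1+2(k-1)+1=2k$ as $m\to\infty$. Under the anchored rules, the anchor
is at $k$ with probability tending to $1$. This removes the last outcome and tilts
no weight, so the conditional cost tends to $2k-1$.

For the second sequence, place one agent at $-\varepsilon$, $m$ agents at $0$, and
one agent at each of $1,\dots,k-1$. Then $\OPT_k\le\varepsilon$. The outcomes of
$\Glob_k$ are as follows.
\begin{center}
\begin{tabular}{@{}lcccc@{}}
\toprule
Omitted location&$-\varepsilon$&$0$&each of $1,\dots,k-2$&$k-1$\\
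\midrule
Total weight&$m$&$1+\varepsilon$&$2m\varepsilon$&$m\varepsilon$\\
Social cost&$\varepsilon$&$m\varepsilon$&$1$&$1$\\
\bottomrule
\end{tabular}
\end{center}
Divide all costs by $\varepsilon$ and let $\varepsilon\to0$. The cost of $\Glob_k$
tends to $(2k-1)m/(m+1)$. An anchor at $0$, which has probability $m/(m+k)$,
removes the second outcome. The conditional cost tends to $2k-2$ for $\RAV_k$. For
$\TAV_\beta$ it tends to $1+3\beta$, since the last two outcomes are tilted. The
anchor at $-\varepsilon$, which has probability $1/(m+k)$, removes the first
outcome and tilts no weight. Its conditional cost tends to $(2k-2)m$. Now let
$m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Strategyproofness follows from Theorems~\ref{thm:jia} and~\ref{thm:sp}. The stated
parameters satisfy $\lambda=1/(1+3\beta)$ and $1-\lambda=3\beta\lambda$. So
Proposition~\ref{prop:three} bounds the ratio by
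\[
 \frac{5+18\beta}{1+3\beta}=6-\lambda=\frac{44-3\sqrt2}{7}.
\]
By Lemma~\ref{lem:tight}, every $\Mix_{\beta,\lambda}$ has ratio at least
$\max\{6-\lambda,\,5+3\beta\lambda\}\ge6-1/(1+3\beta)$. The last expression
increases with $\beta$, and at $\beta=1/\sqrt2$ it equals the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Proposition~\ref{prop:general} bounds the ratio on each profile by an affine
function of $h\in[0,1]$. This function equals $2k-\lambda$ at $h=1$ and
$2k-1+(2k-3)\lambda$ at $h=0$. The two sequences of Lemma~\ref{lem:tight} approach
these two values.
\end{proof}

\section{The truthfulness boundary for Tilted-Anchor Volume}\label{sec:boundary}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
By Theorem~\ref{thm:sp}, it remains to find a manipulation when $\beta^2<1/2$. We
use the geometric groups and the padding argument of \cite[Sec.~6]{AMS}.

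First condition on an anchor at $0$. The deviating agent has true location $t=1$
and reports $r=1+\delta$, where $0<\delta<1$. There are $m$ other agents at $1$,
and $2^j$ agents at $-2^{-j}$ for each $j=1,\dots,J$. The absolute values of the
negative reports sum to $J$. The pairs of negative reports have total weight
\[
 P=\sum_{1\le j<l\le J}(1-2^{j-l})\ge\frac{J(J-1)}2-J.
\]
In the notation of Section~\ref{sec:sp},
\[
 W=P+\beta Jm,\quad A=P,\quad U(t)=\beta J,\quad
 U(r)=\beta Jr+m\delta,\quad B=\beta Jr\delta.
\]
The left side of \eqref{eq:numerator} is therefore
\[
 \delta\bigl(\beta^2J^2(m+1)-mP\bigr)+O(\delta^2).
\]
Since $\beta^2<1/2$, we can choose $J$ with $P>\beta^2J^2$, and then $m$ so that the
coefficient of $\delta$ is negative. For small $\delta$, the misreport then lowers
the conditional cost by some $\eta>0$.

Now place $q$ agents at $0$ in total. If any of them is the anchor, the others
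occur only in sets of weight zero, so the conditional gain is still $\eta$. For
any other anchor, the cost after the misreport is at most $2$, and the number of
such anchors does not depend on $q$. For large $q$, the misreport is thus
profitable after averaging over the anchor.
\end{proof}

\section{Discussion}

Three facilities can be placed on the line, truthfully in expectation, with
approximation ratio below $5.68$. Mixing the two known mechanisms takes the ratio
from $6$ to $23/4$, and the tilt supplies the rest. Both steps are optimized
exactly: no other mixing probability is better, and a stronger tilt makes the
anchored component manipulable.

\medskip
\noindent\textbf{The optimal ratio for three facilities.}
We do not determine the best ratio of an arbitrary strategyproof mechanism. Our
lower bounds apply only to the families studied here. One way forward is to change
the weight of two reports on the same side of the anchor. Another is to let the
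distribution of the anchor depend on ranks. The two sequences in
Lemma~\ref{lem:tight} are natural first tests for either change.

\medskip
\noindent\textbf{More facilities.}
The strongest statement one could hope for is a mechanism that is strategyproof in
expectation for every $k$, with a ratio independent of both $n$ and $k$. We do not
obtain this. Theorem~\ref{thm:general} shows that fixed mixtures of $\RAV_k$ and
$\Glob_k$ cannot achieve it even when incentives are ignored, since their ratio
always exceeds $2k-1$.

\begin{thebibliography}{9}

\bibitem{AMS}
H.~Aziz, S.~Mackenzie, and M.~Suzuki.
Anchoring for truthfulness: The Random-Anchor Volume mechanism for multi-facility
location. arXiv:2608.16550, 2026.

\bibitem{FTimposing}
D.~Fotakis and C.~Tzamos.
Winner-imposing strategyproof mechanisms for multiple facility location games.
\emph{Theoretical Computer Science}, 472:90--103, 2013.

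\bibitem{FTconcave}
D.~Fotakis and C.~Tzamos.
Strategyproof facility location for concave cost functions.
\emph{Algorithmica}, 76(1):143--167, 2016.

\bibitem{Jia}
J.~Jia.
Product gap mechanisms for multi-facility location. arXiv:2608.19633, 2026.

\bibitem{LSWZ}
P.~Lu, X.~Sun, Y.~Wang, and Z.~A. Zhu.
Asymptotically optimal strategy-proof mechanisms for two-facility games.
In \emph{Proceedings of the 11th ACM Conference on Electronic Commerce}, 2010.

\bibitem{MP}
M.~Ma and B.~Peng.
Breaking the 4-approximation barrier in strategyproof two-facility location.
arXiv:2608.09061, 2026.

\bibitem{PT}
A.~D. Procaccia and M.~Tennenholtz.
Approximate mechanism design without money.
\emph{ACM Transactions on Economics and Computation}, 1(4), Article 18, 2013.

\end{thebibliography}

\end{document}
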